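# A Short Proof of Long-Run Inefficiency under Misspecified Time Lags

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Li and Pei (2020): a Bayesian agent who is wrong about the delay between actions and outcomes may take his optimal action with arbitrarily low frequency, even though his prior contains the true state. We choose a true state that is nearly deterministic. A periodicity argument then replaces the analysis of switching times, and one supermartingale replaces the concentration inequalities. The argument treats all time lags, all admissible discount factors, and all finite sets of actions and outcomes at once.

## 1 Introduction

We revisit the problem of a Bayesian agent who learns the consequences of his actions while holding a wrong belief about when those consequences arrive. Our aim is a simple and complete proof that this mistake can keep him away from his optimal action nearly all the time.

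In the model of Li and Pei (2020), today's outcome is caused by the action taken $k^*$ periods ago, and the agent credits it to the action taken $k'\neq k^*$ periods ago. Nothing else is misspecified: the true state has positive prior probability, and every action identifies it. Their main result, restated as Theorem 1 below, is that the long-run frequency of the optimal action can still be arbitrarily small, for an open set of true states.

A proof faces two difficulties. The first is a circularity. The truth stays unlikely only if the agent keeps misattributing outcomes, and he keeps changing his action only while the truth is unlikely. The second is that changing actions is not enough. If the actions repeat with period $|k^*-k'|$, then every outcome is credited to the right action.

Li and Pei begin with an auxiliary problem whose prior omits the true state. They bound the time between switches by the Chernoff–Hoeffding inequality, and control sums of these times by a concentration inequality for unbounded variables. They then restore the true state using the Azuma–Hoeffding inequality and union bounds. Their proof is written out for two actions, two outcomes and $(k^*,k')=(1,0)$. The other cases, including the second difficulty, are outlined in a closing remark. We know of no other proof.

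Our proof puts the second difficulty to use. When the true state is nearly deterministic, a block of periods that contains no strong evidence against it is, barring a rare accident, *periodic*. Over a long periodic block, the agent's log odds between two false states must move toward zero. So a typical block either sharply lowers the odds of the truth or pulls those log odds toward zero. One product records both kinds of progress, and it is a supermartingale. We need no auxiliary problem, no switching times, and no description of the optimal strategy beyond a comparison with constant strategies. The only tail bound is Markov's inequality.

We take from Li and Pei the two false states, and the idea of making misattribution costly by giving an outcome very low probability under the truth. Cycles between false states go back to Nyarko (1991). Frick, Iijima and Ishii (2023) prove stability of misspecified beliefs with supermartingales built from powers of likelihood ratios; see also Fudenberg, Lanzani and Strack (2021). Exponentiating a potential and measuring its drift over several steps are standard devices (Hajek, 1982; Meyn and Tweedie, 1994), and Dai, Chen and Qian (2026) apply drift conditions to misspecified Thompson sampling. Esponda, Pouzo and Yamamoto (2021) and Li and Oikonomou (2024) study action frequencies in models without lags. What we add is the periodicity argument (Claim 2) and the supermartingale that it yields (Claim 3).

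## 2 Model

The model is that of Li and Pei (2020). In each period $t=1,2,\dots$, an agent takes an action $a_t\in A$, sees an outcome $y_t\in Y$, and receives $v(y_t)$. The sets $A$ and $Y$ are finite. We assume that $|A|\ge 2$ and that $v$ is not constant, since otherwise no action can be suboptimal. The actions dated $t\le 0$ are fixed arbitrarily and are known to the agent.

A *state* is an element $F=\{F(\cdot|a)\}_{a\in A}$ of $\mathcal Y\equiv(\Delta(Y))^A$. Given everything that precedes it, $y_t$ has distribution $F^*(\cdot|a_{t-k^*})$, where $F^*$ is the *true state*. The agent thinks that in state $F$ this distribution is $F(\cdot|a_{t-k'})$. Here $k^*$ and $k'$ are distinct non-negative integers.

The history $h^t$ lists the actions and outcomes before period $t$. The agent has a finitely supported prior $\pi_0$, and his belief at $h^t$ is $\pi_t$. Thus $\pi_1=\pi_0$ and
$$
\pi_{t+1}(F)\ \propto\ \pi_t(F)\,F(y_t|a_{t-k'}). \tag{2.1}
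$$

**Regular Prior Belief.** *The prior $\pi_0$ is regular with respect to $F^*$ when:*

1. *its support contains $F^*$, and $F(y|a)>0$ for all $y$, all $a$, and all $F$ in its support;*
2. *any two distinct states $F,F'$ in its support satisfy $F(\cdot|a)\ne F'(\cdot|a)$ for all $a$.*

Write $u_F(a)\equiv\sum_y v(y)F(y|a)$. The function $u_{F^*}$ is required to have a unique maximizer $a^*$.

A strategy $\sigma$ maps histories to $\Delta(A)$. It is *optimal* if, after every $h^t$, it maximizes the agent's subjective expectation of $\sum_{j\ge0}\delta^j v(y_{t+j})$, where $\delta\in[0,1)$. The set of optimal strategies is $\Sigma^*(\pi_0)$. The symbols $\Pr$ and $\mathbb E^\sigma$ always refer to the true process, generated by $\sigma$, $F^*$ and $k^*$.

## 3 Result

**Theorem 1** (Li and Pei, 2020). *Let $\delta\in(0,1)$ or $(\delta,k')=(0,0)$, and let $\gamma>0$. There is a nonempty open set $\mathcal Y^o\subset\mathcal Y$ such that each $F^*\in\mathcal Y^o$ admits a prior $\pi_0$, regular with respect to $F^*$, for which*
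$$
\limsup_{T\to\infty}\ \mathbb E^\sigma\Big[\frac1T\sum_{t=1}^T\mathbf 1\{a_t=a^*\}\Big]<\gamma\qquad\text{for all }\sigma\in\Sigma^*(\pi_0). \tag{3.1}
$$

Appendix A contains the proof. The following example shows the mechanism and is not used in the proof.

**Illustrative Example:** Let $A=\{0,1\}$, $\delta=0$, $k^*=1$ and $k'=0$. There is one good outcome and one bad outcome. For small $\zeta$ and much smaller $\varepsilon$, the probability of the good outcome is
$$
\begin{array}{c|cc}
 & a=0 & a\neq0\\ \hline
F_0 & 2\zeta & \zeta\\
F_1 & 3\zeta & 4\zeta\\
F^* & \text{more than }1-\varepsilon & \text{less than }\varepsilon
\end{array} \tag{3.2}
$$
Action $0$ is best in states $F^*$ and $F_0$, and action $1$ is best in state $F_1$. We describe the agent's belief by
$$
x_t\equiv\log\frac{\pi_t(F_1)}{\pi_t(F_0)}\qquad\text{and}\qquad\rho_t\equiv\frac{\pi_t(F^*)}{\pi_t(F_0)}. \tag{3.3}
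$$
Whichever action gets the credit, a good outcome raises $x_t$ by at least $\log(3/2)$, and a bad outcome lowers it by an amount of order $\zeta$.

Suppose that $\rho_t$ is negligible and that no event of probability below $\varepsilon$ occurs. The agent plays $1$ while $x_t$ slowly falls to zero, and then he tries $0$. The first outcome he sees is still bad, which surprises anyone who believes in $F^*$ and lag $k'$. The second is good, so $x_t$ jumps up and he returns to $1$. The third is also good, which is another surprise.

Each cycle therefore lasts on the order of $1/\zeta$ periods, and contains two plays of $a^*$ and two surprises. A surprise multiplies $\rho_t$ by at most $\varepsilon/\zeta$. If $\varepsilon$ is small enough, this outweighs all the evidence for $F^*$ in the rest of the cycle.

**Remark:** With patience, noise and general lags, the cycles are harder to describe, and the proof does not describe them. Claim 1 shows that the agent plays $a^*$ when $x_t$ is low, and avoids it when $x_t$ is high and $\rho_t$ is small. Claim 2 shows that $|x_t|$ falls over any long block with no surprise and no unlikely outcome. Claim 3 deduces that $\rho_t\Lambda^{|x_t|}$, for a large constant $\Lambda$, is a supermartingale along blocks for as long as it is small. Counting good outcomes then gives (3.1).

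## 4 Discussions

This section records what else the proof gives, in the notation of Appendix A.

**Uniformity:** The same two false states and the same prior weights serve every $F^*\in\mathcal Y^o$ and all initial actions. The bound (A.7) holds at every finite horizon. The discount factor enters the construction only through the constant $M$, so the construction for $\delta$ also works for all smaller admissible discount factors. Our open set is a small one, and it differs from that of Li and Pei, whose optimal action succeeds with probability near $1/2$. We do not treat their policy choice game or their extension to weighted averages of past actions.

**Learning about the lag:** Li and Pei state that the theorem persists when the agent is also unsure which lag in a finite set $K\not\ni k^*$ is correct. Our proof covers this case. Let $\delta\in(0,1)$ and $\kappa\equiv\max K$. Take the product of our prior with any full-support distribution on $K$, and read $\pi_t(F)$ as a marginal probability. Three changes are needed.

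1. Regret under lag $k$ carries the weight $\delta^k\in[\delta^\kappa,1]$. So Claim 1 holds once $1-\delta$ is replaced by $(1-\delta)\delta^\kappa$, both in (A.5) and in the definition of $M$.
2. Let $d$ be a common multiple of the numbers $|k^*-k|$ for $k\in K$. The likelihood of $y_t$ given $F_i$ is now an average of the numbers $F_i(y_t|a)$, so the likelihood ratios behind (A.2) stay in the same ranges. A pattern with period $|k^*-k|$ also has period $d$. Hence Claim 2 holds for each $k\in K$, with surprises defined by lag $k$.
3. Write $\rho_t=\sum_k\rho^k_t$, where $\rho_t^k\equiv\pi_t(F^*,k)/\pi_t(F_0)$. Each $\rho^k_t$ satisfies (A.3) for its own surprises. The proof of (A.6) therefore applies to each $\rho_t^k\Lambda^{|x_t|}$, and summing over $k$ gives (A.6) itself.

The rest of the proof is unchanged.

## Appendix A: Proof of Theorem 1

**Construction:** Rescale $v$ so that $\min v=0$ and $\max v=1$. Call an outcome *good* if $v(y)=1$, and *bad* otherwise. Label one action $0$, and set
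$$
d\equiv|k^*-k'|,\qquad \zeta\equiv\tfrac1{16}\min\{\gamma,1/d\},\qquad m\equiv\zeta/|Y|,\qquad g\equiv\zeta(1-\bar v),
$$
where $\bar v<1$ is the average of $v$ over the bad outcomes.

Let $F_0$ and $F_1$ give the set of good outcomes the probabilities in (3.2), and let them be uniform within the good outcomes and within the bad outcomes. Then $F_0(y|a)\ge m$ for all $y$ and $a$. In state $F_0$, action $0$ pays $g$ more than every other action. In state $F_1$, it pays $g$ less than every other action.

Let
$$
M\equiv\log\frac2{1-\delta}\qquad\text{and}\qquad C\equiv M+2(k^*+d).
$$
Fix a multiple $L$ of $d$ with $\zeta L\ge 2C+1$, and let $\Lambda\equiv2m^{-L}$ and $B\equiv m^{-L}\Lambda^{2L}$. Finally, choose $\varepsilon>0$ such that
$$
\varepsilon\le\zeta,\qquad (L+1)B\varepsilon\le\tfrac12,\qquad v(y)\le1-2\varepsilon\ \text{ for every bad }y. \tag{A.1}
$$

Let $\mathcal Y^o$ be the set of states that have full support under every action and give the good outcomes the probabilities in the last row of (3.2). This set is nonempty and open. Fix $F^*\in\mathcal Y^o$. For $a\ne0$ we have $u_{F^*}(a)<\varepsilon+(1-2\varepsilon)<u_{F^*}(0)$, so $a^*=0$. Define the prior by
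$$
\pi_0(F^*):\pi_0(F_0):\pi_0(F_1)\ =\ \zeta g m^L:1:1 .
$$
It is regular, because all three states have full support and the entries in each column of (3.2) are distinct. Fix $\sigma\in\Sigma^*(\pi_0)$. We consider only histories that have positive probability under $\sigma$.

**Belief updating:** Define $x_t$ and $\rho_t$ by (3.3), so that $x_1=0$ and $\rho_1=\zeta gm^L$. The likelihood ratio of $F_1$ to $F_0$ lies in $[\frac32,4]$ for a good outcome, and in $[\frac{1-4\zeta}{1-\zeta},\frac{1-3\zeta}{1-2\zeta}]$ for a bad one. Since $\zeta\le\frac1{16}$ and $1-1/z\le\log z\le z-1$,
$$
x_{t+1}-x_t\in
\begin{cases}
[\tfrac13,\,2] & \text{if $y_t$ is good,}\\
[-4\zeta,\,-\zeta] & \text{if $y_t$ is bad.}
\end{cases} \tag{A.2}
$$
In particular, $|x_{t+1}-x_t|\le2$.

Say that $y$ *fits* $a$ if either $y$ is good and $a=0$, or $y$ is bad and $a\ne0$. Period $t$ is an *accident* if $y_t$ does not fit $a_{t-k^*}$. It is a *surprise* if $y_t$ does not fit $a_{t-k'}$. Under $F^*(\cdot|a)$, the outcomes that do not fit $a$ have total probability below $\varepsilon$. Hence (2.1) gives
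$$
\rho_{t+1}\le\rho_t/m\ \text{ always},\qquad \rho_{t+1}\le\varepsilon\rho_t/m\ \text{ if $t$ is a surprise}, \tag{A.3}
$$
and the true process satisfies
$$
\Pr(t\text{ is an accident}\mid h^t)\le\varepsilon. \tag{A.4}
$$

**Claim 1.** *Let $t\geq 1$. If $a_t\ne0$, then $x_t\ge-M$. If $a_t=0$ and $\rho_t\le g$, then $x_t\le M$.*

*Proof.* Let $r_F(a)\equiv\max_b u_F(b)-u_F(a)\in[0,1]$ be the regret of action $a$ in state $F$, and let $R_t(a)\equiv\sum_F\pi_t(F)r_F(a)$. The agent believes that each action pays off $k'$ periods later. So his objective at $h^t$ is a constant minus $\delta^{k'}$ times his expectation of $\sum_{j\ge0}\delta^jr_F(a_{t+j})$. By hypothesis $\delta^{k'}>0$ (with $0^0=1$), so $\sigma$ minimizes this expected regret.

The minimum is also attained conditional on any action in the support of $\sigma(h^t)$, so it is at least $R_t(a_t)$. Playing $b$ forever has expected regret $R_t(b)/(1-\delta)$. Therefore
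$$
(1-\delta)R_t(a_t)\le R_t(b)\qquad\text{for all }b\in A. \tag{A.5}
$$
By construction,
$$
R_t(0)=g\,\pi_t(F_1),\qquad g\,\pi_t(F_0)\le R_t(a)\le(g+\rho_t)\,\pi_t(F_0)\quad\text{for }a\ne0 .
$$
If $a_t\ne0$, then (A.5) with $b=0$ gives $e^{x_t}\ge1-\delta\geq e^{-M}$. If $a_t=0$ and $\rho_t\le g$, then (A.5) with any $b\ne0$ gives $e^{x_t}\le2/(1-\delta)=e^M$. ∎

**Claim 2.** *Suppose that $\rho_s\le gm^L$ and that the block $\{s,\dots,s+L-1\}$ contains no accident and no surprise. Then $|x_{s+L}|\le|x_s|-1$.*

*Proof.* Let $k\equiv\min\{k^*,k'\}$, so that the two lags are $k$ and $k+d$. If $t$ and $t+d$ are both in the block, then $y_t$ and $y_{t+d}$ both fit $a_{t-k}$. So the pattern of good and bad outcomes in the block has period $d$.

By (A.3), $\rho_t\le g$ throughout the block, so both parts of Claim 1 apply there. If $t$ is one of the last $d$ periods of the block, then $t-k^*$ is also in the block, because $L\ge k^*+d$. For such $t$,
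$$
|x_{s+L}-x_{t-k^*}|\le2(k^*+d)=C-M.
$$

*Case 1: every outcome in the block is bad.* By (A.2), $x_{s+L}\le x_s-\zeta L$. The last period $t$ is not an accident, so $a_{t-k^*}\ne0$. Claim 1 gives $x_{t-k^*}\ge-M$, and so $x_{s+L}\ge-C$. Hence
$$
|x_{s+L}|\le 2C+x_{s+L}\le2C+|x_s|-\zeta L\le|x_s|-1 .
$$

*Case 2: some outcome in the block is good.* By periodicity, any $d$ consecutive periods of the block contain a good outcome. By (A.2) and $\zeta\le\frac1{16d}$,
$$
x_{s+L}\ge x_s+\frac{L}{3d}-4\zeta L\ge x_s+\zeta L .
$$
Some $t$ among the last $d$ periods has a good outcome. It is not an accident, so $a_{t-k^*}=0$. Claim 1 gives $x_{t-k^*}\le M$, and so $x_{s+L}\le C$. Hence
$$
|x_{s+L}|\le 2C-x_{s+L}\le2C+|x_s|-\zeta L\le|x_s|-1 .\qquad ∎
$$

**Claim 3.** *With probability at least $1-\zeta$, we have $\rho_t\le g$ for all $t\geq 1$.*

*Proof.* Let $W_t\equiv\rho_t\Lambda^{|x_t|}\ge\rho_t$. Fix a history $h^s$ with $W_s\le gm^L$, and consider the block $\{s,\dots,s+L-1\}$. By (A.2), (A.3) and Claim 2, the ratio $W_{s+L}/W_s$ is

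- at most $m^{-L}\Lambda^{2L}=B$ in all cases;
- at most $\varepsilon B$ if the block contains a surprise;
- at most $m^{-L}\Lambda^{-1}=\frac12$ if the block contains no accident and no surprise.

By (A.4), the block contains an accident with conditional probability at most $L\varepsilon$. So (A.1) gives
$$
\mathbb E^\sigma[W_{s+L}\mid h^s]\le\big(L\varepsilon B+\varepsilon B+\tfrac12\big)W_s\le W_s. \tag{A.6}
$$

Let $N$ be the first $n\ge0$ with $W_{1+nL}>gm^L$, and let $N=\infty$ if there is none. By (A.6), the stopped process $Z_n\equiv W_{1+\min\{n,N\}L}$ is a non-negative supermartingale, and $Z_0=\zeta gm^L$. Markov's inequality gives
$$
\Pr(N\le n)\le\frac{\mathbb E^\sigma[Z_n]}{gm^L}\le\zeta\qquad\text{for every }n.
$$
So $N=\infty$ with probability at least $1-\zeta$. On that event $\rho_{1+nL}\le gm^L$ for all $n$, and (A.3) gives $\rho_t\le g$ for all $t$. ∎

**The frequency of $a^*$:** Fix $T$, and let $D_T$ be the number of accidents in periods $1,\dots,T$. We show that on the event in Claim 3,
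$$
\sum_{t=1}^T\mathbf 1\{a_t=0\}\le 12\zeta T+D_T+3M+k^*+1 .
$$
This is trivial if action $0$ is never played in these periods. Otherwise, let $\tau\le T$ be the last period in which it is played, and let $G$ be the number of good outcomes before period $\tau$. Claim 1 and (A.2) give
$$
M\ge x_\tau\ge G/3-4\zeta T,
$$
so $G\le3M+12\zeta T$. If $a_t=0$ and $1\le t<\tau-k^*$, then period $t+k^*$ comes before $\tau$, and it either has a good outcome or is an accident. There are thus at most $G+D_T$ such periods $t$. The periods from $\tau-k^*$ to $\tau$ add at most $k^*+1$, which proves the bound.

By (A.4), $\mathbb E^\sigma[D_T]\le\varepsilon T\le\zeta T$. The event in Claim 3 fails with probability at most $\zeta$, and a frequency is never more than $1$. Therefore, for every $T$,
$$
\mathbb E^\sigma\Big[\frac1T\sum_{t=1}^T\mathbf 1\{a_t=a^*\}\Big]\le14\zeta+\frac{3M+k^*+1}{T}. \tag{A.7}
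$$
Since $14\zeta<\gamma$, this proves (3.1). ∎
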